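\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\di}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title[P\'olya--Szeg\H{o} inequality for the fractional gradient on the line]{The P\'olya--Szeg\H{o} inequality\\ for the fractional gradient on the line}
\author{Claude}
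\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, in dimension one, symmetric decreasing rearrangement does not increase the $L^p$ norm of the Riesz fractional $s$-gradient, for every $s\in(0,1)$ and $p\in[3,\infty]$. In this range, this answers in the affirmative a question of Nguyen and Squassina, whose answer is known to be negative for $p\in[1,2)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Given $N\ge1$, $s\in(0,1)$ and $u\in\Lip_c(\R^N)$, we consider the \emph{Riesz fractional $s$-gradient}
\begin{equation}\label{eq:grad}
\nabla^su(x)=c_{N,s}\int_{\R^N}\frac{(u(\xi)-u(x))(\xi-x)}{|\xi-x|^{N+s+1}}\di\xi,
\quad x\in\R^N.
\end{equation}
The constant $c_{N,s}>0$ is irrelevant for our purposes. For $p\in(1,\infty)$, the completion $L^{s,p}(\R^N)$ of $C^\infty_c(\R^N)$ in the norm $\|u\|_{L^p}+\|\nabla^su\|_{L^p}$ is the Bessel potential space. Background on~\eqref{eq:grad} can be found in~\cite{CS19,SS15,Sil20}.

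Let $u^\star$ denote the \emph{symmetric decreasing rearrangement} of $|u|$, see~\cite[Ch.~3]{LL01}. Nguyen and Squassina~\cite[Open prob.~4.1]{NS17} raised the question of the validity of the P\'olya--Szeg\H{o} inequality
\begin{equation}\label{eq:PS}
\|\nabla^su^\star\|_{L^p}\le\|\nabla^su\|_{L^p}.
\end{equation}
For $p=2$, the two sides are multiples of Gagliardo seminorms, and~\eqref{eq:PS} reduces to a theorem of Almgren and Lieb~\cite{AL89}. Stefani~\cite{St26} recently disproved~\eqref{eq:PS} for all $p\in[1,2)$, $s\in(0,1)$ and $N\ge1$. The exponents $p>2$ are not covered by~\cite{St26}, and we know of no result in the literature establishing~\eqref{eq:PS} for any $p\ne2$.

The closest positive results concern the two limiting orders. At $s=1$, inequality~\eqref{eq:PS} is classical. At $s=0$ and $N=1$, the operator~\eqref{eq:grad} becomes the Hilbert transform up to a constant factor. For its periodic version, Baernstein~\cite{Ba78} proved that symmetrization \emph{increases} the $L^p$ norm if $p\in[1,2]$, while the opposite happens if $p\ge2$, see Ess\'en and Shea~\cite{ES79}. These theorems rest on the $\star$-function~\cite{Ba74} and on the subharmonicity of the Nevanlinna counting function. For $s\in(0,1)$, the corresponding equation is nonlinear, and the contributions of different monotone branches of $u$ can no longer be added.

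\subsection{Main results}
We prove that~\eqref{eq:PS} holds on the line for every $p\ge3$. No assumption is made on the sign or on the shape of $u$. Our starting point is the following stronger inequality.

\begin{theorem}[Truncated cubic inequality]\label{res:cubic}
Let $s\in(0,1)$. For every $u\in\Lip_c(\R)$ and $a\ge0$,
\begin{equation}\label{eq:cubic}
\int_\R\big(|\nabla^su^\star|-a\big)_+^3\di x\le\int_\R\big(|\nabla^su|-a\big)_+^3\di x.
\end{equation}
\end{theorem}

To prove \cref{res:cubic}, we extend $u$ and $\nabla^su$ to a pair of conjugate functions in the half-plane, following~\cite{CaSi07,ST10}. As in~\cite{Ba78}, both sides of~\eqref{eq:cubic} are then integrals of a counting function. In place of the $\star$-function, we integrate the counting function over regions bounded by orbits of the dilations that preserve the extension problem. This yields a family of subsolutions, however many branches $u$ has. Their boundary flux contains an error due to multiple branches. We absorb it, one level of $u$ at a time, by averaging the subsolutions against an optimally chosen density subject to an upper bound.

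Integrating~\eqref{eq:cubic} in $a$, we reach our second main result.

\begin{theorem}[Validity for every $p\ge3$]\label{res:main}
Let $s\in(0,1)$ and $p\in[3,\infty]$. For every $u\in\Lip_c(\R)$,
\begin{equation*}
\|\nabla^su^\star\|_{L^p(\R)}\le\|\nabla^su\|_{L^p(\R)}.
\end{equation*}
If $p<\infty$, then the same holds for every $u\in L^{s,p}(\R)$, and $u^\star\in L^{s,p}(\R)$.
\end{theorem}

In particular, on the line, inequality~\eqref{eq:PS} holds for every integer $p\ge2$, and the Faber--Krahn inequality holds for the energy $\|\nabla^su\|_{L^p}^p$ whenever $p\ge3$ (see \cref{rem:FK} below). We stress that our results do \emph{not} settle the range $p\in(2,3)$, and say nothing about $N\ge2$.

\section{Proofs of the results}

\subsection{Proof of \texorpdfstring{\cref{res:cubic}}{Theorem 1.1}}

We fix $u\in\Lip_c(\R)$ with $u\not\equiv0$, and recall that $u^\star\in\Lip_c(\R)$. We normalize~\eqref{eq:grad} by $c_{1,s}^{-1}=\int_\R(1+\xi^2)^{-1-s/2}\di\xi$. For $z=(x,y)\in\HH=\R\times(0,\infty)$, let
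\begin{equation*}
P(z)=c_{1,s}\int_\R\frac{(\xi-x)\,u(\xi)}{((x-\xi)^2+y^2)^{1+s/2}}\di\xi,
\qquad
Q(z)=c_{1,s}\int_\R\frac{y^{1+s}\,u(\xi)}{((x-\xi)^2+y^2)^{1+s/2}}\di\xi.
\end{equation*}
These functions are real analytic in $\HH$ and continuous on $\overline\HH$, with $P(\cdot,0)=\nabla^su$ and $Q(\cdot,0)=u$. As $|z|\to\infty$, we have $P=O(|z|^{-1-s})$, $Q=O(|z|^{-1})$ and $\nabla P=O(|z|^{-2-s})$. A direct computation gives
\begin{equation}\label{eq:CR}
Q_y=y^sP_x,\qquad Q_x=-y^sP_y,\qquad J:=P_xQ_y-P_yQ_x=y^{-s}|\nabla Q|^2.
\end{equation}
In particular, $LQ=0$, where $L=\Delta-\frac sy\,\partial_y$. A superscript $\star$ will mark the objects built from $u^\star$ instead of $u$.

For $r,q,h>0$, we define the counting function
\begin{equation*}
\nu(r,q,h)=\tfrac12\,\#\big\{z\in\HH:\ |P(z)|=r,\ |Q(z)|=q,\ y>h\big\}.
\end{equation*}
It is non-increasing and right-continuous in $h$. By~\eqref{eq:CR}, the map $(P,Q)$ is non-constant and locally quasiregular. Hence it is locally a non-constant holomorphic function composed with a homeomorphism, by the Stoilow factorization~\cite[Sec.~5.5]{AIM09}. Since $\{y\ge h,\ |Q|\ge q\}$ is compact, $\nu$ is bounded and has bounded support when $q$ and $h$ stay away from $0$. Moreover, for each $q_0>0$, the function $\nu(r,\cdot,h)$ is continuous at $q_0$ for a.e.\ $(r,h)$.

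Let $\Phi\in C^2(\R)$ be even, with $\Phi(0)=0$. By~\eqref{eq:CR}, Stokes' Theorem and the area formula,
\begin{equation*}
-\frac{\mathrm d}{\mathrm dh}\int_\R\Phi(P(x,h))\di x
=h^{-s}\iint_{\{y>h\}}\Phi''(P)\,J\di z
=2h^{-s}\iint\Phi''(r)\,\nu(r,q,h)\di r\di q,
\end{equation*}
so that
\begin{equation}\label{eq:energy}
\int_\R\Phi(\nabla^su)\di x=2\iiint\Phi''(r)\,\nu(r,q,y)\,y^{-s}\di r\di q\di y.
\end{equation}
Taking $\Phi(r)=r^2$, we see that $\nu\,y^{-s}$ is integrable. The same computation for functions of $Q$, together with the continuity in $q$, gives
\begin{equation}\label{eq:mass}
T(q,h):=\int_\R\big(|Q(x,h)|-q\big)_+\di x=2\int_h^\infty\!\!\int_0^\infty\nu(r,q,y)\,y^s\di r\di y
\end{equation}
for all $q,h>0$, and then for $h=0$ as well. In particular,
\begin{equation}\label{eq:low}
2\int_0^h\!\!\int_0^\infty\nu\,y^s\di r\di y\le\|u-Q(\cdot,h)\|_{L^1}\to0\quad\text{as}\ h\to0^+,
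\end{equation}
so that $q\mapsto\nu(\cdot,q,\cdot)$ is continuous with values in $L^1(y^s\di r\di y)$. By equimeasurability and by the Riesz rearrangement inequality~\cite[Th.~3.7]{LL01},
\begin{equation}\label{eq:riesz}
T(q,0)=T^\star(q,0)\quad\text{and}\quad T(q,h)\le T^\star(q,h).
\end{equation}

We next describe $\nu^\star$. We have $Q^\star_x>0$ in the quadrant $\{x<0,\ y>0\}$, and $Q^\star(0,y)$ is strictly decreasing. Each level curve of $Q^\star$ in the quadrant is thus a graph over an interval $0<y<Y(q)$. Along it, $\mathrm dP^\star/\mathrm dy=-J^\star/Q^\star_x<0$, and $P^\star\to0$ as $y\to Y(q)$. Therefore $(P^\star,Q^\star)$ is a diffeomorphism of the quadrant onto an open set
\begin{equation*}
\Omega=\{(\theta,q):\ q>0,\ 0<\theta<\bar\theta(q)\},\qquad 0\le\bar\theta\le\|P^\star\|_{L^\infty}.
\end{equation*}
We identify a point $\zeta=(\xi,\eta)$ of the quadrant with its image $(\theta,q)\in\Omega$. Then $\partial_\theta\eta<0$, and $\eta\to0$ as $\theta\to\bar\theta(q)$. Setting $\eta=0$ outside $\Omega$, we get
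\begin{equation*}
\nu^\star(r,q,y)=\one_{\{y<\eta(r,q)\}}.
\end{equation*}
By~\eqref{eq:CR}, in the coordinates $(\theta,q)$ the operator $L$ is a positive smooth multiple of
\begin{equation}\label{eq:hodo}
\partial_\theta(\beta\,\partial_\theta)+\partial_q^2,\qquad\text{where}\ \beta=\eta^{-2s}.
\end{equation}

Finally, for $0\le t\le\tau$ and $(\theta,q)\in\Omega$ with $\theta\le\tau$, we let $\sigma=\eta^s(\tau-\theta)$ and
\begin{gather*}
U_{t,\tau}(\theta,q)=\iint_{\mathcal R}(\nu-\nu^\star)(r,q,y)\,y^s\di r\di y,\\
\mathcal R=\{(r,y):\ r>0,\ 0<y<\eta,\ y^s(t-r)<\sigma\}.
\end{gather*}
This function is jointly continuous in $(t,\tau,\theta,q)$. We write $g_\pm=\max\{\pm g,0\}$.

The proof of \cref{res:cubic} rests on three lemmas.

\begin{lemma}\label{lem:sub}
Let $0<t\le\tau$. Then $U_{t,\tau}\ge0$ for $\theta\le\tau-t$, and $L(U_{t,\tau})_-\ge0$ in the sense of distributions in $\Omega\cap\{\theta<\tau\}$.
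\end{lemma}

\begin{proof}
Let $\rho=t-\tau+\theta$. If $\rho\le0$, then $\mathcal R=(0,\infty)\times(0,\eta)$, and $U_{t,\tau}\ge0$ by~\eqref{eq:mass} and~\eqref{eq:riesz}. We thus work in $\mathcal O=\Omega\cap\{\tau-t<\theta<\tau\}$. In this proof, $\theta$, $q$ and $\sigma$ are viewed as functions of $\zeta=(\xi,\eta)$, and the subscripts $1,2$ denote derivatives in $\xi,\eta$. We set
\begin{equation*}
m(y)=\frac{y^{1+s}}{1+s},\qquad
\ell(r)=\min\Big\{\eta,\Big(\frac{\sigma}{(t-|r|)_+}\Big)^{1/s}\Big\},\qquad
\ell_0=\ell(0)=(\sigma/t)^{1/s}.
\end{equation*}
Then $\mathcal R=\{r>0,\ 0<y<\ell(r)\}$, and $\ell(r)=\eta$ exactly when $|r|\ge\rho$. Let
\begin{equation*}
M_u(\zeta)=\int_\R\ \sum_{z:\,(P,Q)(z)=(r,q)}\big(m(y)-m(\ell(r))\big)_+\di r,
\end{equation*}
and let $E_u$ be the set of those $\zeta\in\mathcal O$ for which some $z\in\HH$ satisfies $Q(z)=q$, $|P(z)|<\rho$ and $y>\ell(P(z))$. Replacing $u$ with $-u$ or $u^\star$, we define $M_{-u}$, $E_{-u}$ and $M_{u^\star}$, keeping the same $\ell$. We claim that there is a smooth function $G\ge0$ on $\mathcal O$, depending only on $u^\star$, $t$ and $\tau$, such that
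\begin{equation}\label{eq:claim}
LM_{\pm u}\ge2G\,\one_{E_{\pm u}}\qquad\text{and}\qquad LM_{u^\star}=2G.
\end{equation}

The lemma follows from~\eqref{eq:claim}. Indeed, by~\eqref{eq:mass} and~\eqref{eq:riesz}, we have $2U_{t,\tau}=M_{u^\star}-M_u-M_{-u}$. Outside $E_u\cup E_{-u}$,
\begin{equation*}
M_u+M_{-u}=T(q,\eta)\le T^\star(q,\eta)\le M_{u^\star}.
\end{equation*}
Hence the open set $\{U_{t,\tau}<0\}$ is contained in $E_u\cup E_{-u}$, and there $LU_{t,\tau}\le0$ by~\eqref{eq:claim}. Being continuous, non-negative and a subsolution where it is positive, $(U_{t,\tau})_-$ is a subsolution.

We prove~\eqref{eq:claim} for $M=M_u$ in three parts. The argument applies verbatim to $-u$ and $u^\star$.

\vspace{1ex}

\textit{Part 1: a formula for $LM$}.
Let $\Sigma=y^s(t-|P|)$, and let $V$ be the set of those $z\in\HH$ for which there is $\zeta\in\mathcal O$ such that
\begin{equation}\label{eq:phi}
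q(\zeta)=Q(z)\qquad\text{and}\qquad\max\{y-\eta,\ \Sigma(z)-\sigma(\zeta)\}=0.
\end{equation}
The second condition says that $y=\ell(P(z))$. At fixed $q$, both $\eta$ and $\sigma$ have negative derivative in $\theta$. Hence $V$ is open, and~\eqref{eq:phi} defines a locally Lipschitz map $\phi\colon V\to\mathcal O$, $\phi(z)=\zeta$. This map is proper, because $Q=q$ and $y\ge\ell_0$. From now on, functions of $\zeta$ appearing in formulas on $V$ are evaluated at $\phi(z)$. We set
\begin{equation*}
J_\phi=\det D\phi,\qquad\widetilde\nabla g=(\cof D\phi)\nabla g,\qquad
\phi_*g(\zeta)=\sum_{z\in\phi^{-1}(\zeta)}g(z)\sgn J_\phi(z).
\end{equation*}
Note that $\widetilde\nabla(g\circ\phi)=J_\phi\,(\nabla g)\circ\phi$. By the area formula and the Piola identity,
\begin{equation}\label{eq:push}
\int_{\mathcal O}\chi\,\phi_*g=\int_V(\chi\circ\phi)\,g\,J_\phi,
\qquad
\int_{\mathcal O}\phi_*g\,\nabla\chi=-\int_V(\chi\circ\phi)\,\widetilde\nabla g
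\end{equation}
for all $\chi\in C^\infty_c(\mathcal O)$ and $g\in\Lip_{\rm loc}(V)$.

For a.e.\ $\zeta$, the number $q$ is a regular value of $Q$, and $\phi^{-1}(\zeta)$ consists of finitely many points of differentiability with $J_\phi\ne0$. We orient the curve $\{Q=q\}$ by the vector $(Q_y,-Q_x)$. The derivatives of $P$ and $\theta\circ\phi$ along this vector are $J>0$ and $J^\star J_\phi$, respectively. On $V\cap\{Q=q\}$, we have $y>\ell(P)$ exactly when $\theta\circ\phi<\theta(\zeta)$. Hence $\{Q=q,\ y>\ell(P)\}$ is a finite union of arcs, whose endpoints form the set $\phi^{-1}(\zeta)$. Final endpoints have $J_\phi>0$, and initial endpoints have $J_\phi<0$.

By~\eqref{eq:CR}, there is a function $K$ with $\nabla K=(Q,y^sP)$, and
\begin{equation*}
\mathrm d\big(m(y)P-K+xQ\big)=m(y)\di P+x\di Q.
\end{equation*}
Integrating along the arcs, we find that
\begin{equation*}
M=\phi_*Z\quad\text{a.e.},\qquad\text{where}\quad Z=m(y)P-K+xQ-\int_0^Pm(\ell(r))\di r.
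\end{equation*}
Let $\iota=\sgn P$. At the points of $V$, the derivatives of the last integral with respect to $P$, $\sigma$ and $\eta$ are $m(y)$, $\iota(y-\ell_0)$ and $\iota(\sigma-\Sigma)$, respectively. Therefore $\nabla Z=(D\phi)^{\mathsf T}C$, where
\begin{equation*}
C=x\,\nabla q-\iota\,(y-\ell_0)\,\nabla\sigma-\iota\,(\sigma-\Sigma)\,\mathrm e_2.
\end{equation*}
The field $C$ is locally Lipschitz, since $y-\ell_0$ and $\sigma-\Sigma$ vanish where $P=0$. Using~\eqref{eq:push} twice, we get $\nabla M=\phi_*C$ and
\begin{equation}\label{eq:LM}
\langle LM,\chi\rangle=\int_V(\chi\circ\phi)\,\mathcal D,
\qquad\text{where}\quad
\mathcal D=\tr\widetilde\nabla C-\frac s\eta\,J_\phi\,C\cdot\mathrm e_2.
\end{equation}

\vspace{1ex}

\textit{Part 2: the sign of $\mathcal D$}.
By~\eqref{eq:CR} for $u^\star$,
\begin{equation*}
q_1>0,\qquad\sigma_1=-q_2,\qquad\sigma_2=q_1+\frac{s\sigma}\eta,\qquad Lq=0,\qquad L\sigma=-\frac{s\sigma}{\eta^2}.
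\end{equation*}
Thus $A^\star=\eta\,D(q,-\sigma)$ is a symmetric matrix, with
\begin{equation*}
\tr A^\star=-s\sigma\qquad\text{and}\qquad\det A^\star=-\eta^2\Big(|\nabla q|^2+\frac{s\sigma}{\eta}\,q_1\Big)<0.
\end{equation*}
We define $G=\nabla\ell_0\cdot\nabla\sigma+\ell_0\,L\sigma$ and observe that
\begin{equation}\label{eq:G}
0\le G=\frac{\ell_0}{s\sigma}\Big(|\nabla q|^2+\frac{2s\sigma}{\eta}\,q_1\Big)\le\frac{2\ell_0\,|\det A^\star|}{s\sigma\,\eta^2}.
\end{equation}
Let $V_1=\{z\in V:y=\eta\}$ and $V_2=V\setminus V_1$. We show that
\begin{equation}\label{eq:sign}
\mathcal D\ge\iota\,G\,J_\phi\quad\text{a.e.\ in}\ V_1,
\qquad
\mathcal D\ge G\,|J_\phi|\quad\text{a.e.\ in}\ V_2.
\end{equation}
The set $\{P=0\}$ is negligible. Replacing $u(x)$ with $u(-x)$ reflects $\phi$ and changes the signs of $\iota$, $C$, $J_\phi$ and $\widetilde\nabla$, so it preserves~\eqref{eq:sign}. It is thus enough to consider the set $\{P>0\}$. There, $\Sigma_x=-Q_y$, $\Sigma_y=Q_x+s\Sigma/y$, and
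\begin{equation}\label{eq:D}
\begin{split}
\mathcal D-GJ_\phi
&=\widetilde\nabla x\cdot\nabla q-\widetilde\nabla y\cdot\nabla\sigma+\frac{s\sigma y}{\eta^2}\,J_\phi\\
&\quad-\widetilde\nabla(\sigma-\Sigma)\cdot\mathrm e_2+\frac s\eta\,(\sigma-\Sigma)\,J_\phi.
\end{split}
\end{equation}

At a.e.\ point of $V_1$, we may differentiate the identities $q=Q$ and $\eta=y$. We obtain $J_\phi=Q_x/q_1$ and $\widetilde\nabla g=\big(g_x,\ (q_2-Q_y)g_x/q_1+J_\phi\,g_y\big)$. The two lines on the right-hand side of~\eqref{eq:D} are then
\begin{equation*}
q_1+\frac{q_2(q_2-Q_y)}{q_1}-Q_x
\qquad\text{and}\qquad
-Q_x+\frac{Q_x^2-Q_y(q_2-Q_y)}{q_1}.
\end{equation*}
Adding them, we get
\begin{equation}\label{eq:top}
\mathcal D-GJ_\phi=\frac{|\nabla Q-\nabla q|^2}{q_1}\ge0.
\end{equation}

In $V_2$ we have $\sigma=\Sigma$, so the second line in~\eqref{eq:D} vanishes. The matrix $A=y\,D(Q,-\Sigma)$ is symmetric and has the \emph{same trace} as $A^\star$. Moreover,
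\begin{equation*}
D\phi=\frac\eta y\,(A^\star)^{-1}A,\qquad
\cof D\phi=\frac\eta y\,\frac{A^\star\cof A}{\det A^\star},\qquad
J_\phi=\frac{\eta^2\det A}{y^2\det A^\star}.
\end{equation*}
By~\eqref{eq:D} and the Cayley--Hamilton Theorem,
\begin{equation*}
\mathcal D-GJ_\phi=\frac{\tr\big((A^\star)^2\cof A\big)+s\sigma\det A}{y\det A^\star}
=\frac{s\sigma\det(A-A^\star)}{y\det A^\star}.
\end{equation*}
Let $b=s\sigma/2$, and write the eigenvalues of $A$ and $A^\star$ as $-b\pm\alpha$ and $-b\pm\alpha^\star$, with $\alpha,\alpha^\star\ge0$. Since $A-A^\star$ is symmetric and traceless, $-\det(A-A^\star)\ge(\alpha^\star-\alpha)^2$. Furthermore,
\begin{equation*}
b^2(\alpha^\star-\alpha)^2-\det A\,|\det A^\star|=(b^2-\alpha\alpha^\star)^2\ge0.
\end{equation*}
By~\eqref{eq:G} and since $y\ge\ell_0$, we conclude that
\begin{equation*}
\mathcal D-GJ_\phi\ge\frac{4(\det A)_+}{s\sigma y}\ge2G\,(J_\phi)_-,
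\end{equation*}
which completes the proof of~\eqref{eq:sign}.

\vspace{1ex}

\textit{Part 3: proof of~\eqref{eq:claim}}.
By~\eqref{eq:LM}, \eqref{eq:sign} and the area formula, $LM\ge Gn$, where $n(\zeta)$ is a sum over the endpoints of the arcs found in Part~1. An endpoint counts $1$ if it belongs to $V_2$, and $\iota\sgn J_\phi$ if it belongs to $V_1$. Recall that $|P|\ge\rho$ on $V_1$. So an endpoint can count $-1$ only if it is initial with $P\ge\rho$, or final with $P\le-\rho$. In both cases, the whole arc lies in $\{|P|\ge\rho\}$ and its other endpoint counts $1$. Hence each arc contributes at least $0$, and it contributes $2$ if it meets $\{|P|<\rho\}$. This gives $n\ge2\cdot\one_{E_u}$, proving the inequality in~\eqref{eq:claim}.

For $u^\star$ in place of $u$, the set $V_2$ is empty, because $|P^\star(z)|<\rho\le\theta$ and $Q^\star(z)=q$ force $y>\eta$. Thus $\phi(x,y)=(-|x|,y)$, and~\eqref{eq:top} gives $\mathcal D=G$. Hence $LM_{u^\star}=2G$.
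\end{proof}

We now fix $a\ge0$ and set $\kappa=\frac{2s}{1-s}$. For $\tau>a$, we let $\mathcal K_\tau$ be the set of the functions $f\in L^\infty(a,\tau)$ such that
\begin{equation}\label{eq:K}
0\le f\le\frac1s,\qquad
\int_a^\tau f=\tau-a,\qquad
\int_a^tf\le\Big(t-a-\frac{\tau-t}{\kappa}\Big)_+\quad\text{for}\ t\in(a,\tau).
\end{equation}
This set is convex and weakly compact in $L^2$. It is non-empty, since $1+\frac1\kappa\le\frac1s$ and so equality can hold in the last condition. For $t\ge0$ and $(\tau,q)\in\Omega$, with $\eta=\eta(\tau,q)$, we define
\begin{align*}
U(t,\tau,q)&=\int_t^\infty\!\!\int_0^\eta(\nu-\nu^\star)(r,q,y)\,y^s\di y\di r,\\
\Gamma(t,\tau,q)&=\eta^s\int_0^\eta\big(\nu(t,q,y)-1\big)\di y-\partial_\tau U(t,\tau,q).
\end{align*}
Here the left derivative
\begin{equation}\label{eq:Utau}
\partial_\tau U=\eta^s\,\partial_\tau\eta\int_t^\infty(\nu-\nu^\star)(r,q,\eta)\di r
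\end{equation}
exists everywhere, by the right-continuity of $\nu$ and $\nu^\star$. Note that $U(t,\tau,q)=U_{t,\tau}(\tau,q)$ for $t\le\tau$.

Among the minimizers of $\int_a^\tau U(t,\tau,q)f(t)\di t$ in $\mathcal K_\tau$, let $f_{\tau,q}$ be the one of least $L^2$ norm. It depends measurably on $(\tau,q)$, being the limit of the minimizers of the strictly convex problems penalized by $\varepsilon\|f\|_{L^2}^2$. By \cref{lem:order} below,
\begin{equation}\label{eq:both}
f_{\tau,q}\ \text{minimizes}\ \int_a^\tau U_+f\di t\ \text{and maximizes}\ \int_a^\tau U_-f\di t\ \text{in}\ \mathcal K_\tau.
\end{equation}
With $\beta=\beta(\tau,q)$, we set
\begin{equation*}
I(q)=\iint_{\{a<t<\tau<\bar\theta(q)\}}\beta\,f_{\tau,q}(t)\,\one_{\{U<0\}}\,\Gamma\di t\di\tau.
\end{equation*}
The integrand is integrable in $(t,\tau,q)$. Indeed, $t$ and $\tau$ are bounded, $(\nu+\nu^\star)\,y^{-s}$ is integrable, $\beta\eta^s\le y^{-s}$ for $y<\eta$, and one can change variable from $\tau$ to $\eta$ in the term~\eqref{eq:Utau}.

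\begin{lemma}\label{lem:flux}
We have $\int_0^\infty I(q)\di q\ge0$.
\end{lemma}

\begin{proof}
Fix $\tau>a$ and $\delta>0$. On $\Omega\cap\{\theta\le\tau\}$, we define
\begin{equation*}
W=\sup_{f\in\mathcal K_\tau}\int_a^\tau(U_{t,\tau})_-\,f(t)\di t
\qquad\text{and}\qquad
w=(W-\delta)_+.
\end{equation*}
Both functions are continuous and, by \cref{lem:sub}, they are subsolutions of~\eqref{eq:hodo} for $\theta<\tau$. By~\eqref{eq:low} for $u^\star$, we have $W\to0$ uniformly as $\eta\to0$. Since $(U_{t,\tau})_-$ is at most $\|u\|_{L^1}$ and vanishes for $t\le\tau-\theta$, we also have $W\le\theta\|u\|_{L^1}/s$. For each $c>0$, the set $\{\eta\ge c,\ \theta\ge c\}$ is compact in $\Omega$. Hence $w$ has compact support in $\Omega\cap\{\theta\le\tau\}$.

Testing with functions of $\theta$ alone, we find that the distribution
\begin{equation*}
\frac{\mathrm d}{\mathrm d\theta}\int\beta\,w\di q-\int\partial_\theta\beta\;w\di q
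\end{equation*}
is non-decreasing in $(0,\tau)$. It vanishes near $0$, so it is non-negative. Integrating it over $(\tau-\varepsilon,\tau)$, we get
\begin{equation}\label{eq:liminf}
\liminf_{\varepsilon\to0^+}\int\beta(\tau,q)\,\frac{w(\tau,q)-w(\tau-\varepsilon,q)}{\varepsilon}\di q\ge0.
\end{equation}
Let $U^\varepsilon=U_{t,\tau}(\tau-\varepsilon,q)$. We use $f_{\tau,q}$ as a competitor in the definition of $W(\tau-\varepsilon,q)$. By~\eqref{eq:both} and since $(U^\varepsilon)_-\ge-\one_{\{U<0\}}U^\varepsilon$,
\begin{equation}\label{eq:diff}
w(\tau,q)-w(\tau-\varepsilon,q)\le\one_{\{W(\tau,q)>\delta\}}\int_a^\tau f_{\tau,q}\,\one_{\{U<0\}}\,(U^\varepsilon-U)\di t.
\end{equation}
Setting $\eta_\varepsilon=\eta(\tau-\varepsilon,q)$ and extending $\nu$ and $\nu^\star$ by zero to $r\le0$, we can write
\begin{equation*}
U^\varepsilon=U(t,\tau-\varepsilon,q)+\int_0^{\eta_\varepsilon}y^s\int_{t-\varepsilon(\eta_\varepsilon/y)^s}^t(\nu-\nu^\star)\di r\di y.
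\end{equation*}
Moreover, $\nu^\star(t,q,y)=1$ for $t<\tau$ and $y<\eta(\tau,q)$. By the continuity of translations in $L^1$, the quotient $(U^\varepsilon-U)/\varepsilon$ thus converges to $\Gamma$ in $L^1\big((a,\tau)\times\{q:W(\tau,q)>\delta\}\big)$. Combining~\eqref{eq:liminf} and~\eqref{eq:diff}, we obtain
\begin{equation*}
\int_{\{q\,:\,W(\tau,q)>\delta\}}\beta\int_a^\tau f_{\tau,q}\,\one_{\{U<0\}}\,\Gamma\di t\di q\ge0.
\end{equation*}
The inner integral vanishes where $W(\tau,q)=0$. We conclude by integrating in $\tau$ and letting $\delta\to0^+$.
\end{proof}

\begin{lemma}\label{lem:level}
For a.e.\ $q>0$, we have
\begin{equation*}
X(q):=\iint(r-a)_+\,(\nu-\nu^\star)(r,q,y)\,y^{-s}\di r\di y\ge I(q).
\end{equation*}
\end{lemma}

\begin{proof}
We fix $q$ such that $\iint(\nu+\nu^\star)\,y^{-s}\di r\di y<\infty$, drop it from the notation, and write $f=f_{\tau,q}(t)$. If $\bar\theta\le a$, then $X\ge0=I$, so we assume that $\bar\theta>a$. Only the values of $r$, $t$ and $\tau$ above $a$ are involved. Hence, after a translation of these variables, we may assume that $a=0$. Double integrals in $(t,\tau)$ are taken over $\{0<t<\tau<\bar\theta\}$, and primes denote derivatives in $\tau$.

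Let $\omega(\tau)=\iint_{\{y<\eta(\tau)\}}(\nu+\nu^\star)\,y^s\di r\di y$. Our choice of $q$ ensures that
\begin{equation}\label{eq:omega}
|U|\le\omega,\qquad\lim_{\tau\to\bar\theta}\beta\,\omega=0,\qquad\int_0^{\bar\theta}\beta'\omega\di\tau<\infty,
\end{equation}
and that $\beta\,\partial_\tau U$ and $\beta\,\partial_tU$ are integrable. We proceed in three parts.

\vspace{1ex}

\textit{Part 1: the contribution of the branches}.
For a.e.\ $t$, we can write $\nu(t,y)=\frac12\#\{j:y_j>y\}$, with $\sum_jy_j^{1-s}<\infty$. Letting $c_j=(y_j/\eta(\tau))^s$, we define
\begin{equation*}
\Psi(t,\tau)=\int_0^\eta\nu(t,y)\big(y^{-s}-(1+\kappa)\beta y^s\big)\di y
=\frac1{2(1-s)}\sum_jy_j^{1-s}\,(1-c_j^2)_+.
\end{equation*}
Thus $\Psi$ is non-negative and non-increasing in $\tau$, and it tends to $0$ as $\tau\to\bar\theta$. Both $y^{-s}-(1+\kappa)\beta y^s$ and $\eta^s-(1+s)y^s$ have zero integral over $(0,\eta)$. Since $\partial_tU=-\int_0^\eta(\nu-1)\,y^s\di y$ and $2c\,(1-c)_+\le(1-c^2)_+$ for $c\ge0$, we infer that
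\begin{equation}\label{eq:loss}
\begin{split}
\beta\big(\Gamma+\partial_\tau U+(1+s)\,\partial_tU\big)
&=\beta\int_0^\eta\nu(t,y)\big(\eta^s-(1+s)y^s\big)\di y\\
&=\frac12\sum_jy_j^{1-s}\,c_j\,(1-c_j)_+\le\frac{1-s}2\,\Psi.
\end{split}
\end{equation}

We have $\nu^\star(r,y)=0$ if $r>t$ and $y>\eta(t)$. Writing $r=\int_0^r\mathrm dt$ and using~\eqref{eq:Utau}, we get
\begin{equation*}
X\ge\int_0^{\bar\theta}\!\!\int_t^\infty\!\!\int_0^{\eta(t)}(\nu-\nu^\star)\,y^{-s}\di y\di r\di t
=-\iint\beta\,\partial_\tau U\di t\di\tau.
\end{equation*}
Setting $\Xi=\beta\,\partial_\tau U-(1+\kappa)\,\partial_\tau(\beta U)$ and $U_0(\tau)=U(\tau,\tau)$, by~\eqref{eq:omega} this becomes
\begin{equation}\label{eq:X1}
X\ge(1+\kappa)\int_0^{\bar\theta}\beta\,U_0\di\tau-\iint\Xi\di t\di\tau.
\end{equation}
A direct differentiation shows that, for a.e.\ $t<\tau$,
\begin{equation*}
\partial_t\Xi=\kappa\,\eta^{-s}\eta'\,\big(\nu(t,\eta)-1\big)+(1+\kappa)\,\beta'\int_0^\eta(\nu-1)\,y^s\di y=-\partial_\tau\Psi\ge0.
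\end{equation*}
By~\eqref{eq:K}, the function $t-\int_0^tf$ vanishes at $t=0$ and $t=\tau$, and is at least $\min\{t,(\tau-t)/\kappa\}$. Let $\mathcal S=\{\tau<(1+\kappa)t\}$. Integrating by parts in $t$ and then in $\tau$, we obtain
\begin{equation}\label{eq:gain}
\iint(f-1)\,\Xi\di t\di\tau
\ge\iint\min\Big\{t,\frac{\tau-t}{\kappa}\Big\}\,(-\partial_\tau\Psi)\di t\di\tau
=\frac1\kappa\iint_{\mathcal S}\Psi\di t\di\tau.
\end{equation}
Again by~\eqref{eq:K}, we have $f\le\frac1s\,\one_{\mathcal S}$, that is, $\frac{1-s}{2}f\le\frac1\kappa\,\one_{\mathcal S}$. So the gain in~\eqref{eq:gain} pays for the right-hand side of~\eqref{eq:loss}. Combining~\eqref{eq:loss}, \eqref{eq:X1} and~\eqref{eq:gain}, we arrive at $X-I\ge\int_0^{\bar\theta}H\di\tau$, where
\begin{equation}\label{eq:H}
H=(1+\kappa)\,\beta\,U_0-\int_0^\tau f\,\Xi\di t+\beta\int_0^\tau f\,\one_{\{U<0\}}\big(\partial_\tau U+(1+s)\,\partial_tU\big)\di t.
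\end{equation}

\vspace{1ex}

\textit{Part 2: two differential inequalities}.
By~\eqref{eq:both},
\begin{align*}
S_1(\tau)&:=\int_0^\tau U_+f\di t=\min_{g\in\mathcal K_\tau}\int_0^\tau U_+g\di t,\\
S_2(\tau)&:=-\int_0^\tau U_-f\di t=\min_{g\in\mathcal K_\tau}\int_0^\tau(-U_-)\,g\di t.
\end{align*}
These functions are locally Lipschitz. Indeed, $\mathcal K_\tau=\{g(\cdot/\tau):g\in\mathcal K_1\}$, and $\tau\mapsto U(\tau\,\cdot,\tau)$ is locally Lipschitz with values in $L^1(0,1)$. We claim that, for a.e.\ $\tau$,
\begin{align}
S_1'&\le\int_0^\tau f\,\one_{\{U\ge0\}}\,\partial_\tau U\di t+\Big(1+\frac1\kappa\Big)(U_0)_+,\label{eq:S1}\\
S_2'&\le\int_0^\tau f\,\one_{\{U<0\}}\big(\partial_\tau U+(1-s)\,\partial_tU\big)\di t-(U_0)_-.\label{eq:S2}
\end{align}
For a.e.\ $\tau$, the derivative~\eqref{eq:Utau} is two-sided, uniformly in $t$, because $y\mapsto\int(\nu+\nu^\star)\di r$ is monotone. Moreover, for a.e.\ $\tau$, it vanishes at a.e.\ $t$ such that $U(t,\tau)=0$. We fix such a $\tau$, at which $S_1$ and $S_2$ are also differentiable, and build two competitors in $\mathcal K_{\tau+\varepsilon}$.

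For the first one, we extend $f$ to $(\tau,\tau+\varepsilon)$ by the constant $1+\frac1\kappa$, and then delete its leftmost portion of mass $\varepsilon/\kappa$. The result satisfies~\eqref{eq:K} with $\tau+\varepsilon$ in place of $\tau$. Since $U_+\ge0$,
\begin{equation*}
S_1(\tau+\varepsilon)\le\int_0^\tau U_+(t,\tau+\varepsilon)\,f\di t+\Big(1+\frac1\kappa\Big)\int_\tau^{\tau+\varepsilon}U_+(t,\tau+\varepsilon)\di t,
\end{equation*}
and~\eqref{eq:S1} follows as $\varepsilon\to0^+$.

For the second one, we translate $f$ to the right by $(1-s)\varepsilon$, and fill the remaining interval $(\tau+(1-s)\varepsilon,\tau+\varepsilon)$ with the constant $\frac1s$. This adds mass $\varepsilon$. The last condition in~\eqref{eq:K} is preserved, because $(1+\kappa)(1-s)\ge1$ and $\frac1s\ge1+\frac1\kappa$. Hence
\begin{equation*}
S_2(\tau+\varepsilon)\le\int_0^\tau f\,\one_{\{U(t,\tau)<0\}}\,U\big(t+(1-s)\varepsilon,\tau+\varepsilon\big)\di t-\frac1s\int_{\tau+(1-s)\varepsilon}^{\tau+\varepsilon}U_-(t,\tau+\varepsilon)\di t,
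\end{equation*}
and~\eqref{eq:S2} follows as $\varepsilon\to0^+$, since $U(\cdot,\tau)$ is absolutely continuous.

\vspace{1ex}

\textit{Part 3: conclusion}.
We have $-\Xi=\kappa\beta\,\partial_\tau U+(1+\kappa)\beta'U$ and $(1+\kappa)(1-s)=1+s$. Therefore, the function~\eqref{eq:H} is the sum of $(1+\kappa)\beta'(S_1+S_2)$, of $\kappa\beta$ times the right-hand side of~\eqref{eq:S1}, and of $(1+\kappa)\beta$ times the right-hand side of~\eqref{eq:S2}. Since $\beta'S_1\ge0$, it follows that
\begin{equation*}
H\ge\kappa\,(\beta S_1)'+(1+\kappa)\,(\beta S_2)'.
\end{equation*}
By~\eqref{eq:omega}, we have $|\beta S_i|\le\tau\beta\omega$, which tends to $0$ both as $\tau\to0^+$ and as $\tau\to\bar\theta$. Hence $\int_0^{\bar\theta}H\di\tau\ge0$, and so $X\ge I$.
\end{proof}

\begin{proof}[Proof of \cref{res:cubic}]
We apply~\eqref{eq:energy} to $u$ and $u^\star$, with $\Phi(r)=(|r|-a)_+^3$. By \cref{lem:level,lem:flux},
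\begin{equation*}
\int_\R\big(|\nabla^su|-a\big)_+^3\di x-\int_\R\big(|\nabla^su^\star|-a\big)_+^3\di x
=12\int_0^\infty X(q)\di q\ge12\int_0^\infty I(q)\di q\ge0,
\end{equation*}
which is~\eqref{eq:cubic}.
\end{proof}

It remains to justify~\eqref{eq:both}. This follows from the next lemma, a continuous version of the greedy property of polymatroids~\cite{Ed70}, applied with $\psi(r)=r_+$ and $\psi(r)=-r_-$.

\begin{lemma}\label{lem:order}
Let $\varphi\in C([a,\tau])$, and let $f$ minimize $\int_a^\tau\varphi f\di t$ in $\mathcal K_\tau$. Then $f$ also minimizes $\int_a^\tau\psi(\varphi)f\di t$ in $\mathcal K_\tau$, for every non-decreasing $\psi\in C(\R)$.
\end{lemma}

\begin{proof}
Let $g\in\mathcal K_\tau$, and let $\gamma$ be the monotone coupling of the measures $(f-g)_+\di t$ and $(g-f)_+\di t$, which have equal mass. Let $\gamma_0$ be the restriction of $\gamma$ to $\{(t_1,t_2):\varphi(t_1)>\varphi(t_2)\}$. We define $f_0$ by subtracting from $f$ the first marginal of $\gamma_0$ and adding the second one. Then $f_0$ lies between $f$ and $g$ at a.e.\ point. Since $\gamma$ moves mass across any given point in one direction only, $\int_a^tf_0$ lies between $\int_a^tf$ and $\int_a^tg$ for every $t$. Hence $f_0\in\mathcal K_\tau$, and the minimality of $f$ forces $\gamma_0=0$. Consequently,
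\begin{equation*}
\int_a^\tau\psi(\varphi)\,(g-f)\di t=\int\big(\psi(\varphi(t_2))-\psi(\varphi(t_1))\big)\di\gamma(t_1,t_2)\ge0.
\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{res:main}}{Theorem 1.2}}

\begin{proof}[Proof of \cref{res:main}]
Let $u\in\Lip_c(\R)$. The cases $p=3$ and $p=\infty$ follow from~\eqref{eq:cubic} with $a=0$ and $a=\|\nabla^su\|_{L^\infty}$, respectively. For $p\in(3,\infty)$, there is $C_p>0$ such that
\begin{equation*}
r^p=C_p\int_0^\infty(r-a)_+^3\,a^{p-4}\di a\quad\text{for every}\ r\ge0,
\end{equation*}
so it suffices to integrate~\eqref{eq:cubic} against $a^{p-4}\di a$.

Now let $p\in[3,\infty)$ and $u\in L^{s,p}(\R)$, and choose $u_k\in C^\infty_c(\R)$ converging to $u$ in $L^{s,p}(\R)$. Rearrangement is a contraction in $L^p$ by~\cite[Th.~3.5]{LL01}, so $u_k^\star\to u^\star$ in $L^p(\R)$. By the first part, the functions $u_k^\star\in\Lip_c(\R)$ are bounded in the reflexive space $L^{s,p}(\R)$. Hence they converge weakly to $u^\star$ in that space, and
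\begin{equation*}
\|\nabla^su^\star\|_{L^p}\le\liminf_{k\to\infty}\|\nabla^su_k^\star\|_{L^p}\le\lim_{k\to\infty}\|\nabla^su_k\|_{L^p}=\|\nabla^su\|_{L^p}.
\qedhere
\end{equation*}
\end{proof}

\begin{remark}\label{rem:FK}
Given a non-empty open set $D\subset\R$ of finite measure, let
\begin{equation*}
\lambda_{s,p,q}(D)=\inf\big\{\|\nabla^su\|_{L^p(\R)}:\ u\in\Lip_c(D),\ \|u\|_{L^q}=1\big\}.
\end{equation*}
Let $D^\star$ be the centered interval with $|D^\star|=|D|$. If $u\in\Lip_c(D)$, then $u^\star\in\Lip_c(D^\star)$. Thus \cref{res:main} gives the Faber--Krahn inequality
\begin{equation*}
\lambda_{s,p,q}(D)\ge\lambda_{s,p,q}(D^\star)
\end{equation*}
for all $s\in(0,1)$, $p\in[3,\infty]$ and $q\in[1,\infty]$. Likewise, for $3\le p<1/s$, the sharp constant in the Sobolev inequality for $\nabla^s$ on the line can be computed among symmetric decreasing functions.
\end{remark}

\end{document}
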